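\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\p}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\divi}{\operatorname{div}}

\begin{document}

\title[Stably rational fibrations of cubics]{Cubic hypersurfaces fibred in stably rational cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tschinkel and Zhang recently found smooth stably rational cubic hypersurfaces of every dimension $n\geq 3$ by projecting from a plane. We determine all the pairs of a smooth complex cubic and a plane for which the generic cubic surface of the projection is stably rational. They form three explicit families, one of which exists only for $n=3$. Every cubic fourfold obtained in this way is already rational: it lies in $\mathcal C_{42}$ or contains two disjoint planes. For linear projections with fibres of any fixed dimension, we show that the cubics with a stably rational generic fibre have codimension at least $n^2/2-O(n)$.
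\end{abstract}

\maketitle

\section*{Introduction}

The rationality problem for cubic fourfolds has changed a great deal in recent years. Russo and Staglian\`o added the Hassett divisors $\mathcal C_{26}$, $\mathcal C_{38}$ and $\mathcal C_{42}$ to the classical divisor $\mathcal C_{14}$ of rational cubics, and they exhibited the birational maps, see \cite{RS1,RS2,RS3}. On the other hand, the very general cubic fourfold is irrational \cite{KKPY}, and so is the very general member of $\mathcal C_d$ for large admissible $d$, see \cite{OAI} and also \cite{Gu}.

Much less is known about stable rationality. It fails for the very general cubic threefold \cite{EGFS}, and it is undecided for the very general cubic of any higher dimension. Tschinkel and Zhang \cite{TZ} proved that some smooth cubics of each dimension $n\geq3$ are stably rational. They project from a plane chosen so that the generic fibre, a cubic surface, is stably rational over the function field of the base. It is natural to ask how far this method reaches. Does it give a dense set of cubics, as \cite[Section 5]{TZ} would like for threefolds? Does it give a stably rational cubic fourfold which is irrational? We answer both questions by listing every case in which it applies.

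Let $X=\{F=0\}\subset\p^{n+1}$ be a smooth complex cubic, $n\geq 3$, and let $\Pi\not\subset X$ be a plane. Put $K=\C(\p^{n-2})$, and let $Y\subset\p^3_K$ be the section of $X$ by the generic $\p^3$ containing $\Pi$. Then $K(Y)=\C(X)$, so $X$ is stably rational as soon as $Y$ is stably rational over $K$.

\begin{thmA}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $Y$ is stably rational over $K$.
\item[(b)] A smooth projective model of $Y$ is universally $\mathrm{CH}_0$-trivial.
\item[(c)] There are coordinates $x,y_0,y_1,z_0,\dots,z_{n-2}$ with $\Pi=\{z=0\}$ in which $F$ is, up to a scalar, one of
\begin{gather}
l_0y_0^2+xy_0y_1+l_1y_1^2+x^3-3l_0l_1x+q,\tag{I}\\
xy_0^2+(x-4a)y_1^2+2a^2y_1-ax^2+5a^2x+q,\tag{II}\\
v^tNv+x^3+9(N_{00}N_{11}-N_{01}^2)\,x+\det N.\tag{III}
\end{gather}
\end{enumerate}
Here $l_0,l_1,a$ are linear forms in $z$, and $q$ is a cubic form in $z$. In {\rm (III)}, which occurs only for $n=3$, we have $v=(y_0,y_1,x)^t$, and $N=(N_{ij})$ is a symmetric $3\times 3$ matrix of linear forms in $z$.
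\end{thmA}

\begin{table}[htbp]
\centering
\begin{tabular}{cccc}
\hline
Family & $\Pi\cap X$ & $Y$ & Smooth members exist for\\
\hline\hline
(I) & a line and a smooth conic & smooth & $n\geq3$\\
(II) & a triangle & smooth & $n\geq3$\\
(III) & a triple line & singular & $n=3$\\
\hline
\end{tabular}
\medskip
\caption{The projections with a stably rational generic cubic surface.}
\end{table}

The examples of \cite{TZ} belong to (I). In (II) and (III) the surface $Y$ is birational to one of those studied by Beauville, Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{BCTSS}. Thus their Galois type, called $I_0$ in \cite{TZ}, does occur on smooth cubic threefolds. This should be compared with the introduction of \cite{TZ}, which reports the opposite from unpublished notes.

Each family has at most three moduli for $n=3$, so the method cannot give a dense set of threefolds. For fourfolds it leads back to rational examples.

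\begin{thmB}
Let $X$ be a smooth cubic fourfold. If the generic fibre of the projection from some plane has a universally $\mathrm{CH}_0$-trivial smooth projective model, then $X$ is rational.
\end{thmB}

For large $n$, family (I) has codimension $\frac32n^2+O(n)$ in a moduli space of dimension $\binom{n+2}{3}$. In Section~\ref{higher} we prove that projections with fibres of any fixed dimension cannot improve this order of magnitude.

These results fall short of the main open problem. They concern generic fibres of linear projections, and they do not decide whether the very general cubic fourfold is stably rational.

The implication (c)$\Rightarrow$(a) rests on \cite{TZ} and \cite{BCTSS}. For the converse we combine the lists of Galois actions in \cite{KST,TY} with the geometry of the discriminant quintic \cite{Be}. The parity argument of Section~\ref{higher} is a local variant of the use of anisotropic quadrics by Chatzistamatiou and Levine \cite{CL}.

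\section{Conic bundles and the Galois action on the generic fibre}\label{prel}

A smooth projective geometrically rational surface $S$ over a field $k$ of characteristic zero satisfies \emph{condition} (H1) if $H^1(k',\Pic\overline S)=0$ for every finite extension $k'/k$. This is a birational property. It holds if $S$ is universally $\mathrm{CH}_0$-trivial. Indeed, $S$ then has a zero-cycle of degree one, so $H^1(k',\Pic\overline S)=\Br S_{k'}/\Br k'$, and this group vanishes by \cite[Theorem 2.11]{Me}.

Suppose that $S\to\p^1$ is a conic bundle with $r$ geometric degenerate fibres. The Galois group permutes their components through the group $W(D_r)$ of signed permutations with an even number of sign changes. An element \emph{flips} a fibre if it fixes it and exchanges its two components. A fibre is \emph{non-split} for a group if some element of the group flips it.

We call a Galois stable set of three degenerate fibres a \emph{dihedral triple} if the components can be labelled so that every element acts on them as $\sgn(\sigma)\sigma$, where $\sigma\in\mathfrak S_3$ is the induced permutation. If the fibres lie over the roots of a cubic $\Phi$ with discriminant $\Delta$, this means that the fibre over each root $\theta$ is split by $k(\theta,\sqrt\Delta)$, and by $k(\theta)$ only if $\Delta$ is a square there.

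We shall use the following results.

\begin{thm}\label{known}
Let $k$ be a field of characteristic zero.
\begin{enumerate}
\item {\rm\cite{TY}} No $k$-minimal smooth cubic surface satisfies {\rm(H1)}.
\item {\rm\cite{KST}, \cite[Section 4]{TZ}} Let $Y$ be a smooth cubic surface with a $k$-line $\ell$, and let $S$ be the quartic del Pezzo surface obtained by contracting $\ell$. If the conic bundle residual to $\ell$ has a dihedral triple, then $Y$ is stably $k$-rational. If $S$ is $k$-minimal and satisfies {\rm(H1)}, then there is a dihedral triple on which the Galois group acts transitively.
\item {\rm\cite{BCTSS}} If $\Phi\in k[x]$ is an irreducible cubic with non-square discriminant $\Delta$, then the surface $y^2-\Delta w^2=\Phi(x)$ is stably $k$-rational.
\end{enumerate}
\end{thm}

Part (2) restates Proposition 4.1, Lemma 4.2 and Corollary 4.3 of \cite{TZ}. The group $I_3$ of that paper, of order $24$, is exactly the subgroup of $W(D_5)$ for which a given triple is dihedral. The Picard lattice is stably permutation for $I_3$, hence for its subgroups. The four groups allowed by (H1) on a minimal $S$ are conjugate to subgroups of $I_3$ of order divisible by $3$.

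\subsection{The discriminant quintic}\label{disc}
Let $\ell\subset X$ be a line, with coordinates $y=(y_0,y_1)^t$. Write
\[
F=y^tBy+2Q^ty+f,\qquad M=\begin{pmatrix}B&Q\\ Q^t&f\end{pmatrix},\qquad g=\det B,
\]
where the entries of $B$, $Q$, $f$ are forms of degrees $1,2,3$ on $\p^{n-1}$. The blow-up $\widetilde X$ of $X$ along $\ell$ is a conic bundle over $\p^{n-1}$ with discriminant $D=\{\det M=0\}$. As $\widetilde X$ is smooth, $M$ has rank one at every singular point of $D$.

Since $X$ is smooth along $\ell$, the binary forms $y^tBy$ have no common zero. So either $g$ has rank $3$, or $B$ is diagonal with independent entries after a constant change of $y$. Over a component of $D$ on which $g\not\equiv0$, the components of the conics form the double cover given by $\sqrt g$.

If $n=3$, then $D$ is a nodal quintic. The matrix $M$ is locally equivalent to $\operatorname{diag}(s,t,1)$ at a node $st=0$. The double cover of the normalization of $D$ is branched exactly at the preimages of the nodes. For these facts see \cite[Chapitre I]{Be}.

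A plane $\Pi\supset\ell$ is a point $p\in\p^{n-1}$. The surface $Y$ is birational to the restriction of the conic bundle to the generic line through $p$. We take coordinates $(x,z)$ on $\p^{n-1}$ with $p=\{z=0\}$.

Finally, let $o$ be a singular point of $\Pi\cap X$. A linear section of $X$ through $\Pi$ is singular at $o$ only if its span lies in $T_oX$. By Bertini's theorem, $Y$ is therefore smooth when $\Pi\cap X$ is reduced. For the same reason the section of $X$ by a general $\p^4\supset\Pi$ is always smooth.

\section{Stable rationality of the three families}\label{suff}

\begin{thm}\label{ca}
If $X$ is smooth and has equation {\rm(I)}, {\rm(II)} or {\rm(III)}, then $Y$ is stably rational over $K$.
\end{thm}

\begin{proof}
Take $\ell=\{x=z=0\}$. In cases (I) and (II) the curve $\Pi\cap X$ is reduced, so $Y$ is smooth and its five degenerate fibres are distinct.

For (I), three of them lie over the roots of $f=x^3-3l_0l_1x+q$. The fibre over a root $\theta$ has splitting field $K(\theta,\sqrt{\theta^2-4l_0l_1})$, and the discriminant of $f$ is
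\[
\Delta=-3f'(\theta)^2(\theta^2-4l_0l_1).
\]
These fibres form a dihedral triple, and Theorem~\ref{known}(2) applies.

For (II), put $c'=-q-7a^3$. The degenerate fibres lie over $x=0$, $x=\infty$ and the roots of
\begin{equation}\label{phi2}
\Phi=a(x-3a)^3+c'(x-4a).
\end{equation}
The fibre over a root $\theta$ has splitting field $K(\theta,\sqrt{\theta(\theta-4a)})$. Substituting $c'=-a(\theta-3a)^3/(\theta-4a)$ in the last factor of the discriminant gives
\begin{equation}\label{delta2}
\Delta=-ac'^2(4c'+27a^3)=a^2c'^2(2\theta-9a)^2\,\frac{\theta}{\theta-4a}.
\end{equation}
Again we have a dihedral triple.

For (III), put $a=N_{00}N_{11}-N_{01}^2=g$ and $b=\det N$. Then $\det M$ and its discriminant are
\begin{equation}\label{phi3}
\Phi=ax^3+bx^2+9a^2x+ab,\qquad \Delta=-4a(b^2-27a^3)^2 .
\end{equation}
The quadric $a$ has rank at least two, so $\Delta$ is not a square in $K$. Completing squares shows that $Y$ is birational to $y^2-\Delta w^2=\gamma\Phi(x)$ with $\gamma\in K^*$. If $\Phi$ is irreducible, apply Theorem~\ref{known}(3). Otherwise $\Phi$ is the product of a linear polynomial and a norm from $K(\sqrt\Delta)[x]$, and $Y$ is rational.
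\end{proof}

The surface in case (II) is also one of those in Theorem~\ref{known}(3). To see this, set $a=1$. The generic conic and the symbol $(\Delta,x\Phi)$ have the same residues on $\p^1_K$, and both classes are trivial at $x=\infty$. Hence $Y$ is birational to $y^2-\Delta w^2=x\Phi(x)$. The substitution $x\mapsto1/x$ turns the right side into a cubic.

\section{There are no other families}\label{nec}

The implication (a)$\Rightarrow$(b) of Theorem A is standard. In view of Theorem~\ref{ca}, it remains to prove the following.

\begin{thm}\label{bc}
If a smooth projective model of $Y$ satisfies {\rm(H1)}, then $F$ has one of the forms {\rm(I)}, {\rm(II)}, {\rm(III)}, and in the last case $n=3$.
\end{thm}

We first describe the discriminant curve of a threefold.

\begin{lem}\label{three}
Let $n=3$, and assume {\rm(H1)}. Then $\Pi\cap X$ contains a line $\ell$ whose discriminant $D$ has an irreducible component $D'$ with the following property. The projection from $p$ has degree three on $D'$, and its Galois closure is the double cover of $D'$ defined by the conic bundle. Moreover, one of the following holds:
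\begin{enumerate}
\item[(i)] $D'$ is a cubic and $p\notin D'$;
\item[(ii)] $D'$ is a smooth quartic through $p$, the remaining line of $D$ misses $p$, and the projection has three points of total ramification;
\item[(iii)] $D'=D$, its only node is $p$, and the projection has six points of total ramification.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that we have found a transitive dihedral triple. It gives a component $D'$ as in the statement. The Galois closure of a triple cover is branched exactly at the \emph{residual points}, that is, at the unramified points lying over simple branch points. By Subsection~\ref{disc},
\begin{equation}\label{res}
\{\text{residual points}\}=\{\text{preimages of the nodes of }D\}
\end{equation}
on the normalization of $D'$. Let $\beta$ be their number.

\smallskip
\emph{The curve $\Pi\cap X$ is reduced.} Here $Y$ is smooth. Since $\Pic X$ is generated by the hyperplane class, $\Pic Y$ is generated by the components of $\Pi\cap X$. If this curve were irreducible, $Y$ would be minimal, against Theorem~\ref{known}(1). So it contains a line $\ell$. Let $S$ be the contraction of $\ell$.

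The surface $S$ is minimal. This is clear if the residual conic is irreducible. Otherwise $\Pic S$ is generated by two conics $C,C'$ with $C^2=C'^2=0$ and $C\cdot C'=2$. A union of $k\leq5$ disjoint lines of class $uC+vC'$ would satisfy $4uv=-k$ and $2(u+v)=k$, which is impossible for $k>0$.

Theorem~\ref{known}(2) now gives a transitive dihedral triple. If $p\notin D'$ we are in case (i). Otherwise $p$ is a smooth point of $D$, so $D'$ is a quartic and $D=D'\cup L$ with $p\notin L$. The fibre over $p$ is split. Since the number of sign changes is even, the fibre over $L$ is flipped exactly by the elements inducing an odd permutation of the triple.

The double cover of $L$ has four branch points, so $\beta=4$. By \eqref{res}, $D'$ is smooth. The Riemann--Hurwitz formula gives three points of total ramification. This is (ii).

\smallskip
\emph{The curve $\Pi\cap X$ is not reduced.} Write it as $\ell+2\ell'$, allowing $\ell'=\ell$. Then $p$ is a node of $D$. By the local form of $M$, the conic bundle over the generic line through $p$ has a nontrivial residue at $p$. It is the double cover of the pencil of lines branched at the two tangents to $D$.

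Every component of $D$ contains a node, so its double cover is nontrivial. A relatively minimal model of $Y$ therefore has four degenerate fibres, all non-split. Label them $0,1,2,3$, with $0$ over $p$. Let $G\subset W(D_4)$ be the image of the Galois group, and let $c_i$ be the sign change at $i$.

Suppose that a subgroup fixes two fibres, flips them by the same nontrivial character $\chi$, and has a third non-split fibre. If the two fibres lie over $x_0$ and $x_1$, the symbol $(\chi,(x-x_0)/(x-x_1))$ is an unramified non-constant Brauer class. So (H1) excludes such a subgroup. In particular $c_0c_1c_2c_3\notin G$.

It follows that no subgroup $H\subset G$ fixes the fibres $0,1$ and has all four fibres non-split. Indeed, such an $H$ contains pure sign changes flipping $2$ and flipping $3$. As it does not contain $c_0c_1c_2c_3$, it contains $c_2c_3$. A group is not the union of two proper subgroups, so some $h\in H$ flips both $0$ and $1$. The subgroup $\langle h,c_2c_3\rangle$ is then of the excluded kind.

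Hence $G$ is transitive on $\{1,2,3\}$. If the kernel of $G\to\mathfrak S_3$ were nontrivial, it would contain $c_1c_2$ and $c_2c_3$, and a Sylow $2$-subgroup of $G$ would be such an $H$. So $G$ embeds in $\mathfrak S_3$. As the fibres are non-split, $G=\mathfrak S_3$ and each transposition flips the fibre of the triple which it fixes. Thus $\{1,2,3\}$ is a dihedral triple.

By parity, the fibre $0$ is flipped by the sign character. Therefore $\beta=2$. By \eqref{res}, $D$ is irreducible and $p$ is its only node. Its normalization has genus five, and the Riemann--Hurwitz formula gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bc}]
Restricting to a general line in $\p^{n-2}$ replaces the monodromy group by a subgroup. So (H1) holds for the section of $X$ by a general $\p^4\supset\Pi$, and Lemma~\ref{three} applies to this smooth threefold. Its discriminant is the section of $D$ by a general plane through $p$. By Bertini's theorem, the component found in the lemma is the section of a component of $D$, again denoted by $D'$.

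In cases (i) and (ii), write $D=D'\cup D''$. The complete intersection $D'\cap D''$ is reduced, because its plane section is. The matrix $M$ has rank one along it, so every entry of $\adj M$ lies in its ideal. We shall use this for the last column of $\adj M$, which consists of the two cubics $-\adj(B)Q$ and the quadric $g$.

\smallskip
\emph{Case} (i). Here $D''$ is a quadric, so $D''=\{g=0\}$. Let $\Phi$ be the equation of $D'$. Then $\adj(B)Q\equiv\Phi\rho\pmod g$ for a constant vector $\rho$. Multiplying by $B$ shows that $g$ divides $\Phi B\rho$. Hence $B\rho=0$, and $\rho=0$. So $Q$ is $B$ times a vector of linear forms, and a translation of $y$ makes $Q=0$.

Now $D'=\{f=0\}$. As $p\notin D'$, we may assume $f=x^3+ux+q$, with $u$ and $q$ forms in $z$. The quadric $3x^2+4u$ vanishes at the residual points. By \eqref{res}, on a general plane section these are the six distinct points of $\{f=g=0\}$. Thus $g$ is proportional to $3x^2+4u$.

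In particular $B(p)$ is nondegenerate, so we may write
\[
y^tBy=l_0y_0^2+(x+l')y_0y_1+l_1y_1^2
\]
with $l_0,l_1,l'$ linear in $z$. The identity $(x+l')^2-4l_0l_1=x^2+\frac43u$ gives $l'=0$ and $u=-3l_0l_1$. This is (I).

\smallskip
\emph{Case} (ii). Choose $x$ so that $D''=\{x=0\}$. Then $x$ divides $g$ and $\adj(B)Q$. After a linear change and a translation of $y$ we have
\[
F=xy_0^2+ly_1^2+2Q_1y_1+f .
\]
Write the equation of $D'$, a multiple of $Q_1^2-lf$, as $\Phi=ax^3+bx^2+cx+d$. Here $a,b,c,d$ are forms in $z$ of degrees $1,2,3,4$.

By \eqref{res}, the residual points of a general plane section are the four distinct points $x=d=0$. Hence $b^2-4ac=\kappa d$ for a constant $\kappa$, and $d\neq0$ at the three points of total ramification. At least two of these have $a\ne0$. At such a point $\Phi=a(x-r)^3$ with $r\neq0$, so $b^2-4ac=-3a^2r^2\neq0$. Thus $\kappa\neq0$, and we rescale $\Phi$ to make $\kappa=1$.

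Total ramification with $a=0$ would force $b=c=0$, hence $d=0$. So $a\neq0$ at all three points. There the equation $-3a^2r^2=d=-ar^3$ gives $r=3a$ and $b=-9a^2$. The quadric $b+9a^2$ thus has three zeros on a general line, so it vanishes identically. Therefore $\Phi$ has the form \eqref{phi2}, with $c'=c-27a^3$.

The double cover of $D'$ is given both by $\sqrt{xl}$ and by $\sqrt\Delta$. By \eqref{delta2}, the function $l/(x-4a)$ is a square on a smooth plane quartic. Its square root has degree at most two, so it is constant.

Rescaling $F$, $y_0$ and $y_1$, we obtain $l=x-4a$ and $Q_1^2-lf=\Phi$. Then $Q_1^2\equiv a^4\pmod l$. After a translation and a sign change of $y_1$ we have $Q_1=a^2$. Finally,
\[
f=\frac{a^4-\Phi}{x-4a}=-ax^2+5a^2x-7a^3-c' .
\]
This is (II).

\smallskip
\emph{Case} (iii). Write $\det M=\Phi=ax^3+bx^2+cx+d$, with coefficients of degrees $2,3,4,5$. The Hessian of this cubic is $H_0x^2+H_1x+H_2$, where
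\[
H_0=b^2-3ac,\qquad H_1=bc-9ad,\qquad H_2=c^2-3bd .
\]
We have $H_1^2-4H_0H_2=-3\Delta$ and the identities
\begin{equation}\label{apolar}
3aH_2-bH_1+cH_0=0,\qquad bH_2-cH_1+3dH_0=0 .
\end{equation}

On a general line, the $H_i$ vanish at the six points of total ramification. So $H_i=sh_i$ there, with $\deg s=6$ and $\deg h_i=i$. The simple branch points are the two zeros of $a$. Hence $h_1^2-4h_0h_2$ is a nonzero multiple of $a$, and in particular $h_0\neq0$.

Thus $H_0$ divides $H_1$ and $H_2$. After translating $x$ we have $H_1=0$ and $H_2=-\kappa aH_0$, with $\kappa\in\C^*$. Now \eqref{apolar} gives
\begin{equation}\label{quintic}
\Phi=ax^3+bx^2+3\kappa a^2x+\tfrac{\kappa}{3}ab .
\end{equation}

We claim that $g$ is proportional to $a$. Let $C$ be the normalization of a general plane section of $D$ through $p$, and let $p_1,p_2\in C$ lie over $p$. The fibres of $C$ over the zeros of $a$ have the form $p_i+2r_i$. Hence
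\[
\divi(a)=p_1+p_2+2A_0,\qquad A_0=p_1+p_2+r_1+r_2 .
\]
Both $\sqrt g$ and $\sqrt a$ define the Galois closure. So $\divi(g)=p_1+p_2+2A$, where $A$ is effective and linearly equivalent to $A_0$.

The canonical system of $C$ is cut by the conics through $p$. A conic whose canonical divisor contains $A_0$ is singular at $p$ and passes through $r_1$ and $r_2$, so it is $\{a=0\}$. By Riemann--Roch, $h^0(A_0)=1$. Thus $A=A_0$, which proves the claim.

In particular $g$ does not involve $x$. If $B(p)$ were nonzero, it would have rank one, and its kernel would be a common zero of all the forms $y^tBy$. So $B$ does not involve $x$ either. As $M(p)$ has rank one, $Q(p)=0$ and $f(p)\neq0$. Scale $x$ so that $f(p)=1$. Then $a=g$.

Write $Q=xm+Q'$, where $m$ and $Q'$ depend only on $z$. Comparing $\Phi=af-Q^t\adj(B)Q$ with \eqref{quintic}, we see that $a$ divides $Q'^t\adj(B)Q'$. The quadric $a=0$ is reduced, and $\adj B$ has rank at most one on it. Hence $a$ divides $\adj(B)Q'$, and a translation of $y$ makes $Q'=0$. Rescaling $y$, we may also assume $\kappa=3$. Then \eqref{quintic} gives
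\[
f=x^3+\lambda x^2+9ax+b,\qquad b=\det N,\qquad N=\begin{pmatrix}B&m\\ m^t&\lambda\end{pmatrix},
\]
for a linear form $\lambda$ in $z$. This is (III).

It remains to exclude $n\geq4$. In that case the first two columns of $N$ become dependent at some point $z^0\in\p^{n-2}$. There $a=0$, and $N$ has a kernel vector $v_0\neq0$ with last coordinate zero. So $\adj N(z^0)$ is a multiple of $v_0v_0^t$. Choose a multiple $v$ of $v_0$, possibly zero, with $vv^t+\adj N(z^0)=0$. All partial derivatives of (III) vanish at $(v,z^0)$, contradicting the smoothness of $X$.
\end{proof}

\section{Rationality of the fourfolds}\label{four}

Theorem B follows from Theorem A and the next statement when $\Pi\not\subset X$. When $\Pi\subset X$, the generic fibre is a quadric surface with a zero-cycle of degree one. It is smooth by \cite{Ha}, so it is rational by Springer's theorem.

\begin{thm}
A smooth cubic fourfold of the form {\rm(II)} contains two disjoint planes. A smooth cubic fourfold of the form {\rm(I)} lies in $\mathcal C_{42}$. In both cases it is rational.
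\end{thm}

\begin{proof}
Consider (II). The section $x=0$ is a cone with vertex the coordinate point $o$ of $y_0$. Its base is the cubic surface $S=\{-4ay_1^2+2a^2y_1+q=0\}$, which is smooth because $X$ is.

The plane $a=0$ cuts $S$ in three distinct concurrent lines $\{a=\mu_j=0\}$, where the $\mu_j$ are linear forms in $z$. Any other line $L\subset S$ meets exactly one of them, so we may assume that it misses the first. The plane spanned by $L$ and $o$ is then disjoint from the plane $\{a=\mu_1=y_0-iy_1=0\}$. Both lie in $X$, so $X$ is rational.

Consider (I). The family is irreducible and $\mathcal C_{42}$ is closed, so we may take $l_0=z_0$, $l_1=z_1$ and $q$ general. Let $D'\subset\p^3$ be the cubic surface $x^3-3z_0z_1x+q=0$. The Galois closure of $D'\to\p^2$ is the smooth surface
\[
Z=\{\lambda\mu=z_0z_1,\ \lambda^3+\mu^3+q=0\}\subset\p^4 .
\]
Let $\omega$ be a primitive cube root of unity. There are three double covers $\pi_j:Z\to D'$, given by $x=\omega^j\lambda+\omega^{-j}\mu$. The involution $\iota$ exchanging $\lambda$ and $\mu$ fixes $\pi_0$ and exchanges $\pi_1$ and $\pi_2$.

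Let $H$ be the hyperplane class of $Z$, and let $E$ be the class of the pencil $(\lambda:-z_0)$. Both are invariant under the automorphism $(\lambda,\mu)\mapsto(\omega\lambda,\omega^{-1}\mu)$.

Let $\alpha$ be the difference of two skew lines on $D'$, and put $\alpha_j=\pi_j^*\alpha$. Since $\alpha$ has degree zero, $\alpha_0+\alpha_1+\alpha_2=0$. Therefore
\begin{equation}\label{alpha}
\alpha_j^2=-4,\qquad \alpha_1\cdot\alpha_2=2,\qquad \alpha_j\cdot H=\alpha_j\cdot E=0 .
\end{equation}

For $\zeta\in Z$, the line joining $\pi_0(\zeta)\in\{y=0\}$ to $(\lambda:-z_0)\in\ell$ lies in $X$. It is one component of the conic over $\pi_0(\zeta)$, and $\iota\zeta$ gives the other. For a curve $C\subset Z$, let $\Sigma_C$ be the class in $\widetilde X$ swept out by these lines. We claim that
\begin{equation}\label{cyl}
\Sigma_C\cdot\Sigma_{C'}=C\cdot\iota C'-C\cdot C' .
\end{equation}

It is enough to check this for general very ample curves. Over a point of $C\cap\iota C'$, the two surfaces meet transversally at the node of the conic. Over a point of $C\cap C'$, they meet along a line, transversally inside one branch of the preimage of $D'$. The normal bundle of this branch has degree $-1$ on the line, so the excess contribution is $-1$. This proves \eqref{cyl}.

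Put $\sigma=\Sigma_{\alpha_1}$. By \eqref{alpha} and \eqref{cyl}, $\sigma^2=6$. Let $h$ and $h'$ be the pull-backs to $\widetilde X$ of the hyperplane classes of $X$ and $\p^3$. Then
\[
h'^2\cdot\Sigma_C=0,\qquad hh'\cdot\Sigma_C=H\cdot C,\qquad h^2\cdot\Sigma_C=(H+E)\cdot C .
\]
So $\sigma$ is orthogonal to all products of divisors on $\widetilde X$. It is therefore the pull-back of a primitive algebraic class on $X$, which we denote by the same letter.

The class $\sigma$ is invariant under the symplectic involution $y\mapsto-y$, which preserves each of our lines. The anti-invariant lattice of this involution consists of Hodge classes and is isometric to $E_8(2)$, see \cite{Ma}. Choose $e$ in it with $e^2=8$. Then $(\sigma+e)^2=14$, so $\langle h^2,\sigma+e\rangle$ has discriminant $42$. It is saturated because $42$ is square-free.

Thus $[X]\in\mathcal C_{42}$, and every cubic fourfold in $\mathcal C_{42}$ is rational by \cite{RS3}.
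\end{proof}

\section{Projections with fibres of higher dimension}\label{higher}

Write $X\subset\p(V)$, and let $F(\cdot,\cdot,\cdot)$ be the symmetric trilinear form of $F$. Let $W\subset V$ have dimension $m\geq2$, with $\p(W)\not\subset X$. Let $Y\subset\p^m_K$ be the generic fibre of the projection from $\p(W)$, where now $K=\C(\p(V/W))$. Put
\[
R=\binom{m+2}{3}+m^2(m+1).
\]

\begin{thm}\label{rank}
If a smooth projective model of $Y$ is universally $\mathrm{CH}_0$-trivial, then the polar quadric $F(w,\cdot,\cdot)$ has rank less than $2R$ for some $w\in W\setminus\{0\}$. Consequently, the cubics admitting such a projection lie in a closed subset of codimension at least $n^2/2-O(n)$, for $m$ fixed.
\end{thm}

\begin{proof}
Assume that all these polar quadrics have rank at least $2R$.

\smallskip
\emph{A linear space along which $W$ is tangent.} For $v\in V$, let $Q_v$ be the quadratic form $F(v,u,u)$ on $W$. These forms make up a vector space $\mathcal Q$. They have no common zero, because $X$ is smooth. Choose $q_1,\dots,q_m\in\mathcal Q$ without common zeros. We claim that there are $e_1,\dots,e_m\in V$ such that
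\begin{equation}\label{lin}
Q_{e_i}=q_i,\qquad F(e_i,e_j,W)=0,\qquad F(e_i,e_j,e_k)=0
\end{equation}
for all $i,j,k$.

The left sides define a map $\Psi:V^m\to\C^s$ with homogeneous components, where $s\leq R$ and the $Q_{e_i}$ are written in a basis of $\mathcal Q$. Let $G$ be a nontrivial linear combination of the components. Its critical locus has codimension at least $2R$, as we now check.

If $G$ has a cubic term, a linear change of the $e_i$ makes the coefficient of $F(e_1,e_1,e_1)$ nonzero. By the smoothness of $X$, the equations $\partial G/\partial e_1=0$ have finitely many solutions for fixed $e_2,\dots,e_m$. The codimension is then at least $n+2\geq2R$. If $G$ has degree two, we may assume that it contains $F(e_1,e_1,w)$ with $w\neq0$. The same equations are then linear in $e_1$, of rank at least $2R$. If $G$ is linear, it has no critical point.

Hence the critical locus of $\Psi$ has codimension at least $2R-s+1>s$. It cannot contain $\Psi^{-1}(0)$, so the image of $\Psi$ contains a neighbourhood of $0$. By homogeneity $\Psi$ is surjective, which proves the claim.

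The $e_i$ span a linear space $\Lambda\subset X$. Let $\eta_0=\sum t_ie_i$ be its generic point. The incidence variety $\{\sum t_iq_i(u)=0\}$ is a projective bundle over $\p(W)$, so its Chow ring is generated by the two hyperplane classes. Every zero-cycle on the quadric $Q_{\eta_0}=0$ over $\C(\Lambda)$ thus has even degree. In particular $Q_{\eta_0}$ is anisotropic.

\smallskip
\emph{A parity invariant.} Let $\eta$ be the generic point of $X$. Over $\C(X)$, the cubic $Y$ has the equation
\begin{equation}\label{model}
3t^2F(\eta,\eta,u)+3tF(\eta,u,u)+F(u)=0,\qquad u\in W .
\end{equation}
It has two smooth rational points: $\eta=(1:0)$, and $o=(0:u_0)$ for any $u_0\in\p(W)\cap X$. It suffices to show that they are not rationally equivalent over some extension of $\C(X)$.

Let $\mathcal O$ be the completed local ring of the exceptional divisor of the blow-up of $X$ along $\Lambda$, with uniformizer $\pi$. Its residue field $k$ is purely transcendental over $\C(\Lambda)$, so $Q_{\eta_0}$ stays anisotropic over $k$. Scale $\eta$ so that it reduces to $\eta_0$. Then \eqref{model} defines a model $\mathcal Y$ over $\mathcal O$. By \eqref{lin}, its special fibre has a double point at $P=(1:0)$, with tangent cone $Q_{\eta_0}=0$.

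For a closed point $\xi$ of the generic fibre, put $\nu(\xi)=\deg\xi$ if $\xi$ specializes to $P$, and $\nu(\xi)=0$ otherwise. Then $\nu(\eta-o)=1$. We show that $\nu$ is even on the divisor of any rational function $\varphi$ on a curve.

Let $\Gamma\subset\mathcal Y$ be the closure of the curve. We may assume $P\in\Gamma$. Put $A=\mathcal O_{\Gamma,P}$. Tame symbols and orders of vanishing give a complex
\[
K_2(\operatorname{Frac}A)\longrightarrow\bigoplus_{\operatorname{ht}\mathfrak p=1}\kappa(\mathfrak p)^*\longrightarrow\Z ,
\]
see \cite{Ka}. Apply it to the symbol $\{\pi,\varphi\}$. The primes not containing $\pi$ contribute $\pm\nu(\divi\varphi)$.

Each of the other primes is a curve through $P$ in the special fibre. Its contribution is an integral combination of the degrees over $k$ of the points of its normalization above $P$. These points map to the projectivized tangent cone $Q_{\eta_0}=0$, so their degrees are even by Springer's theorem. Hence $\nu(\divi\varphi)$ is even, and $\eta-o$ is not rationally equivalent to zero.

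\smallskip
For the last assertion, fix $w\neq0$. The linear map $F\mapsto F(w,\cdot,\cdot)$ is onto the space of quadrics. For large $n$, the quadrics of rank less than $2R$ have codimension $\binom{n+4-2R}{2}$. Letting $w$ vary lowers this by at most $n+1$.
\end{proof}

\section{Computations}

We check that the three families have smooth members, and we count their moduli.

For (I), take $l_0=l_1=z_0$ and $q=z_1^3+\dots+z_{n-2}^3$. Over $\C$ this is the smooth cubic of \cite[Proposition 5.1]{TZ}.

For (II), take
\[
xy_0^2+(x-4z_0)y_1^2+2z_0^2y_1-z_0x^2+5z_0^2x+z_1^3+\dots+z_{n-2}^3 .
\]
A singular point has $z_1=\dots=z_{n-2}=0$. If also $z_0=0$, the equations
\[
xy_0=xy_1=y_0^2+y_1^2=x^2+4y_1^2=0
\]
have no nonzero solution. If $z_0=1$, the point is singular on a conic bundle over the $x$-line with discriminant $x(x^3-9x^2+20x+1)$. This is impossible, because the cubic factor has discriminant $49$ and so all four roots are simple.

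For (III), take
\[
z_0y_0^2+z_1y_1^2+2x(z_1y_0+z_0y_1)+x^3+9z_0z_1x-z_0^3-z_1^3 .
\]
This cubic is smooth along $\Pi\cap X=3\ell$, so it is enough to show that $D\setminus\{p\}$ is smooth. In \eqref{phi3} we have $a=z_0z_1$ and $b^2-27a^3=z_0^6-25z_0^3z_1^3+z_1^6$. At the zeros of $a$, the discriminant $\Delta$ has a simple zero. At the six other zeros, $\Phi$ is a cube and $\Delta$ vanishes to order two, whereas a singular point would force order at least three. So the cubic is smooth.

In (I), the forms $q,l_0,l_1$ are taken up to linear changes of $z$ and the scaling $(y_0,y_1)\mapsto(ty_0,t^{-1}y_1)$. The family thus has at most
\[
\binom{n+1}{3}+2(n-1)-(n-1)^2-1
\]
moduli, which is $3$ for $n=3$ and $6$ for $n=4$. The remaining coordinate changes depend on $O(n)$ parameters. Hence its codimension is $\frac32n^2+O(n)$.

Family (II) has at most $\binom{n+1}{3}+(n-1)-(n-1)^2$ moduli. In (III), the matrix $N$ has $12$ coefficients. The linear changes of $z$, together with the substitutions $y\mapsto Ay+xu$ for $A\in\mathrm{SL}_2$ and $u\in\C^2$, form a group of dimension $9$ preserving the shape of the equation. So (III) has at most three moduli.

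\end{document}
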